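\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Pro}[Lemma]{Proposition}
\newtheorem{Theo}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ar}{\mathcal{A}^{\rho}_r(G)}
\newcommand{\rG}{\rtimes^{\rho}_r G}
\newcommand{\Ktop}{K^{\mathrm{top}}}

\title{The twisted Baum--Connes morphism,\\ unconditional completions
and quasi-homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gomez Aparicio's theorem on the bijectivity of the
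Baum--Connes morphism twisted by a finite-dimensional non-unitary
representation. The comparison of assembly maps, originally obtained from
homotopies of Banach bimodules, is reduced to one split extension of
$C^*$-algebras. The same argument identifies the effect in $K$-theory of
tensoring with the representation.

\begin{center}\textbf{Résumé}\end{center}

Nous donnons une preuve courte du théorème de Gomez Aparicio sur la
bijectivité du morphisme de Baum--Connes tordu. Une seule extension scindée
de $C^*$-algèbres suffit pour comparer les morphismes d'assemblage et pour
traiter le produit tensoriel par la représentation.
\end{abstract}

{\small\noindent\emph{MSC:} 22D12, 22D15, 46L80, 19K35.\\
\emph{Keywords:} non-unitary representations, unconditional completions,
quasi-homomorphisms, Baum--Connes conjecture.}

\section*{Introduction}

Let $G$ be a $\sigma$-compact locally compact group, $\lambda_G$ its regular
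representation, and $(\rho,V)$ a finite-dimensional representation, unitary
or not. The operators $(\lambda_G\otimes\rho)(f)$ on $L^2(G)\otimes V$, for
$f\in C_c(G)$, have as their closure a Banach algebra $\Ar$. Gomez Aparicio
\cite{GA08} constructed an assembly map
\[
\mu_{\rho,r}:\Ktop_*(G)\longrightarrow K_*(\Ar)
\]
and proved it bijective when $G$ has a $\gamma$ element equal to $1$. This
leaves out the non-compact groups with property (T). She reached many of
them in \cite{GA09} through the following theorem, of which we give a
simpler proof.

\begin{Theorem}\label{main}
Assume that
\begin{enumerate}
\item some unconditional completion of $C_c(G)$ is weakly full in $C^*_r(G)$
(Definition \ref{full});
\item Lafforgue's map $\mu_{\B}:\Ktop_*(G)\to K_*(\B(G))$ is bijective for
every unconditional completion $\B(G)$.
\end{enumerate}
Then $\mu_{\rho,r}$ is bijective for every finite-dimensional
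representation $\rho$ of $G$.
\end{Theorem}

By Lafforgue's work \cite{Laf02}, both hypotheses hold for real reductive Lie
groups and for the discrete groups of his class $\mathcal{C}'$ that have
property (RD), hyperbolic groups among them.

As in \cite{GA09}, we weight a weakly full completion by $\|\rho(g)\|$ to
obtain a morphism $\psi:\B^\rho(G)\to\Ar$. Two facts are needed: $\psi_*$ is
bijective, and $\mu_{\rho,r}=\psi_*\circ\mu_{\B^\rho}$. The first comes from
Gomez Aparicio's computation of spectral radii and from a density lemma. The
surjective half of that lemma is Lafforgue's \cite[Lemme 1.7.2]{Laf02}, and is
the half quoted in the arXiv version of \cite{GA09}. The full lemma, with its
proof by piecewise affine approximation, is due to Nica
\cite[Theorem 1.2]{Nic08}, after Bost \cite{Bos90}. We include both arguments,
which are brief.

The second fact is the technical part of \cite[\S2.2]{GA09}. Its proof there
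follows \cite[Proposition 1.7.6]{Laf02}: one maps projective tensor products
of Banach modules into twisted modules, forms the mapping cones, and proves,
by finite-rank approximation in two norms at once, that the cones carry a
Banach Kasparov cycle. We dispense with all of this. A class in $\Ktop(G)$ is
pulled back from the tautological class of a $C^*$-algebra $D$ of pairs of
operators with compact difference. The group $K_0(\B^\rho(G,D))$ is generated
by two pieces, on which that class restricts to $1$ and to $0$. Any two
descent maps agree on the classes $1$ and $0$, and the comparison follows
(Proposition \ref{compare}). From Banach $KK$-theory we use only the two
identities \eqref{rules}, which are read off the definitions. The proof of
Theorem \ref{main} uses no Kasparov product, no functoriality of descent in
the second variable, and no exactness or stability property of twisted
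crossed products.

The device of the algebra $D$ is that of Cuntz \cite{Cun83} and Higson
\cite{Hig87}; its equivariant forms are due to Thomsen \cite{Tho98} and Meyer
\cite{Mey00}. Related arguments for unconditional completions appear in
Paravicini's descent in $kk^{\mathrm{ban}}$ \cite{Par14} and in Mathai's
stabilization of cocycle-twisted algebras \cite{Mat06}. A reduction to
$*$-homomorphisms, through the deeper \cite[Lemme 1.6.11]{Laf02}, is also used
in \cite[\S3]{GA09} to prove the second theorem of that paper. That theorem
compares tensoring with $\rho$ on $\Ktop_*(G)$, denoted $\Upsilon_\rho$ and
going back to Valette \cite{Val88}, with its analytic counterpart
$\Lambda_\rho:K_*(\Ar)\to K_*(C^*_r(G))$. Proposition \ref{compare} yields
it as well.

\begin{Theorem}\label{second}
For all $G$ and $\rho$, one has
$\Lambda_\rho\circ\mu_{\rho,r}=\mu_r\circ\Upsilon_\rho$, where $\mu_r$ is the
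usual Baum--Connes morphism.
\end{Theorem}

\section{Background and notation}

We fix a left Haar measure on $G$ and an orthonormal basis of $V$, and put
$m=\dim V\geq1$. All $G$-$C^*$-algebras are $\sigma$-unital and their
morphisms are equivariant. Hilbert modules are countably generated. For a
Banach algebra $R$, we write $\widetilde R$ for its unitization and $r_R(x)$
for the spectral radius of a matrix $x$ over $R$.

For a $G$-$C^*$-algebra $A$, the product of $C_c(G,A)$ is
\[
(f_1*f_2)(g)=\int_G f_1(s)\,s\big(f_2(s^{-1}g)\big)\,ds .
\]
Since $\rho(s)\rho(s^{-1}g)=\rho(g)$, the map
\[
\tau:C_c(G,A)\to M_m(C_c(G,A)),\qquad \tau(f)=(f\rho_{ij})_{i,j},
\]
is an algebra homomorphism.

\begin{Def}
The \emph{twisted crossed product} $A\rG$ is the completion of $C_c(G,A)$ for
the norm $\|\tau(f)\|_{M_m(C^*_r(G,A))}$. In particular $\Ar=\CC\rG$. Using
$C^*(G,A)$ instead gives $A\rtimes^\rho G$.

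A Banach algebra completion $\B(G)$ of $C_c(G)$ is \emph{unconditional} if
$|f_1|\leq|f_2|$ implies $\|f_1\|_\B\leq\|f_2\|_\B$. One then completes
$C_c(G,A)$ to $\B(G,A)$ with the norm $\|g\mapsto\|f(g)\|\,\|_\B$.
\end{Def}

Let $\F(A)$ stand for one of $\B(G,A)$, $A\rG$, $A\rtimes^\rho G$,
$C^*_r(G,A)$, $C^*(G,A)$. Each is a functor of $A$, and we write $\theta_*$
for the map induced by $\F(\theta)$ in $K$-theory. Each has a descent
homomorphism, defined in \cite[\S\S1.5--1.6]{Laf02}, \cite[\S2.1]{GA08} or
\cite[Theorem 3.11]{Kas88}. Descent followed by the action on $K$-theory
\cite[Proposition 1.2.9]{Laf02} gives a homomorphism
\[
J_\F:KK_G(A,B)\to\mathrm{Hom}\big(K_0(\F(A)),K_0(\F(B))\big)
\]
which satisfies, for every morphism $\theta:A'\to A$,
\begin{equation}\label{rules}
J_\F(\theta^*\alpha)=J_\F(\alpha)\circ\theta_*,\qquad J_\F(1_B)=\mathrm{id}.
\end{equation}
Indeed, descent sends a cycle $(E,T)$ to a completion of $C_c(G,E)$ that does
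not depend on the action of $A$, with $T$ acting pointwise and $C_c(G,A)$ by
convolution. So it commutes with restriction of the left action already on
cycles, and it sends $(B,0)$ to $(\F(B),0)$. The action on $K$-theory is
natural in the first variable, and the identity cycle acts as the identity.

Let $X$ be a proper $G$-compact space. Choose $h\in C_c(X)$ with $h\geq0$ and
$\int_G h(g^{-1}x)^2dg=1$ for all $x$. Then $p(g,x)=h(x)h(g^{-1}x)$ is an
idempotent of $C_c(G,C_0(X))$. The assembly map of $\F$ is
\[
\mu^B_\F:\Ktop_0(G,B)=\varinjlim_{X\subset\underline{E}G}KK_G(C_0(X),B)
\to K_0(\F(B)),\qquad \alpha\mapsto J_\F(\alpha)[p].
\]
This defines $\mu^B_\B$, $\mu^B_{\rho,r}$ and $\mu^B_r$; we omit $B$ when
$B=\CC$. As usual, the map in degree one is $\mu_\F^{C_0(\RR)}$ followed by
the map induced by the evaluation morphism
$\F(C_0(\RR))\to C_0(\RR,\F(\CC))$. Evaluation commutes with all the natural
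morphisms below, so it suffices to compare assembly maps in degree zero, with
coefficients.

Let $E$ be a $G$-Hilbert $B$-module. A \emph{quasi-homomorphism} is a pair of
equivariant morphisms $\phi_\pm:A\to\mathcal{L}(E)$ whose difference has
values in $\K(E)$. Its class $[\phi_+,\phi_-]\in KK_G(A,B)$ is that of
$E\oplus E^{\mathrm{op}}$, with the action $\phi_+\oplus\phi_-$ and the
operator exchanging the summands. We have $[\phi,\phi]=0$, this cycle being
degenerate. If $E=B\oplus E'$ and $e:B\to\K(E)$ is multiplication on the first
summand, then $[e,0]=1_B$, since the operator may be replaced by $0$. The
next lemma is the standard normalization of cycles over a proper space (see
\cite[\S3]{Mey00}).

\begin{Lemma}\label{normal}
Every $\alpha\in KK_G(C_0(X),B)$ is the class of a quasi-homomorphism.
\end{Lemma}

\begin{proof}
Any class has a cycle $(E,T)$ with non-degenerate left action and with $T$ a
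self-adjoint contraction (\cite[Lemma 3.3]{Mey00}, \cite[\S17.4]{Bla98}).
Since $\int_G g(h)^2dg=1$, the strict integral $S=\int_G g(hTh)\,dg$ is an
invariant odd self-adjoint contraction. For $a\in C_c(X)$,
\[
a(S-T)=\int_G a\,g(h)\big(g(T)g(h)-g(h)T\big)\,dg
\]
is compact, because the integrand lies in $C_c(G,\K(E))$. So $\alpha$ is
represented by $(E,S)$, and hence by $E\oplus E^{\mathrm{op}}$, with $C_0(X)$
acting by zero on the second summand and with the operator
\[
\begin{pmatrix}S&\sqrt{1-S^2}\\ \sqrt{1-S^2}&-S\end{pmatrix}.
\]
This is an invariant odd self-adjoint unitary. Use it to identify the even
and odd parts of the module.
\end{proof}

\section{The twisted Baum--Connes morphism}

\subsection{Unconditional completions}

\begin{Def}\label{full}
A completion $R$ of an algebra $C$ is \emph{weakly full} in a completion $R'$
if the identity of $C$ extends to a continuous morphism $R\to R'$ and
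$r_R(x)=r_{R'}(x)$ for all $n$ and all $x\in M_n(C)$. For group algebras we
take $C=C_c(G)$.
\end{Def}

In \cite{GA09} the morphism is required to be contractive, which we do not
need. The definition includes dense Banach subalgebras stable under
holomorphic functional calculus \cite[Proposition A.2.2]{Bos90}.

\begin{Lemma}[Lafforgue, Nica]\label{density}
If $R$ is weakly full in $R'$, then $K_*(R)\to K_*(R')$ is bijective.
\end{Lemma}

\begin{proof}
Let $U_n(R)$ be the open set of $x\in M_n(R)$ such that $1+x$ is invertible
in $M_n(\widetilde R)$, with base point $0$. Then
$K_1(R)=\varinjlim\pi_0U_n(R)$ and, by Bott periodicity,
$K_0(R)\cong\varinjlim\pi_1U_n(R)$, naturally in $R$.

The sets $U_n(R)$ and $U_n(R')$ meet $M_n(C)$ in the same set $U_n$. One
inclusion is clear. Conversely, let $x\in M_n(C)\cap U_n(R')$. By density
there is $y\in M_n(C)$ such that $(1+x)(1+y)-1$ and $(1+y)(1+x)-1$ have norm
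less than $1$ over $R'$. These two matrices belong to $M_n(C)$, so they have
spectral radius less than $1$ over $R$. Hence $x\in U_n(R)$.

Call a map from a finite polyhedron into $U_n$ \emph{polygonal} if it is
affine on the simplices of some triangulation. A continuous map
$P\to U_n(R)$ that is polygonal on a subpolyhedron $Q$ is homotopic, relative
to $Q$, to a polygonal map. To see this, triangulate finely, move the images
of the vertices outside $Q$ slightly into $M_n(C)$, and interpolate. As $P$ is
compact and $U_n(R)$ is open, the straight-line homotopy stays in $U_n(R)$.
Applying this to spheres and to homotopies, we find that $\pi_kU_n(R)$ is the
set of based polygonal maps $S^k\to U_n$ modulo polygonal homotopy. The same
description holds for $R'$.
\end{proof}

For an unconditional completion $\B(G)$, let $\B^\rho(G)$ be the completion of
$C_c(G)$ for the norm $\|g\mapsto|f(g)|\,\|\rho(g)\|\,\|_\B$. Since
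$\|\rho(\cdot)\|$ is submultiplicative, this is again an unconditional
completion.

\begin{Pro}[Gomez Aparicio]\label{weight}
Suppose that $\B(G)$ is weakly full in $C^*_r(G)$. Then the identity of
$C_c(G,A)$ extends to a morphism $\psi_A:\B^\rho(G,A)\to A\rG$ for every $A$,
and $\B^\rho(G)$ is weakly full in $\Ar$.
\end{Pro}

\begin{proof}
Represent $A$ faithfully on a Hilbert space $H$. The norm of $f$ in $A\rG$ is
that of the operator on $L^2(G,H\otimes V)$ given by
\[
(f\xi)(t)=\int_G\big(t^{-1}(f(s))\otimes\rho(s)\big)\,\xi(s^{-1}t)\,ds .
\]
Put $k(s)=\|f(s)\|\,\|\rho(s)\|$. Then
$\|(f\xi)(t)\|\leq(k*\|\xi(\cdot)\|)(t)$, so
$\|f\|_{A\rG}\leq\|k\|_{C^*_r(G)}\leq\mathrm{const}\cdot\|k\|_\B$. This gives
$\psi_A$.

The inequalities $|\rho_{ij}|\leq\|\rho\|\leq\sum_{i,j}|\rho_{ij}|$ show that
$\tau:\B^\rho(G)\to M_m(\B(G))$ is bounded above and below. The map
$\tau:\Ar\to M_m(C^*_r(G))$ is isometric by definition. For
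$x\in M_n(C_c(G))$ we have $\tau(x)\in M_{nm}(C_c(G))$, and the spectral
radius formula gives
\[
r_{\B^\rho(G)}(x)=r_{\B(G)}(\tau(x))=r_{C^*_r(G)}(\tau(x))=r_{\Ar}(x).\qedhere
\]
\end{proof}

\subsection{Comparison of the assembly maps}

In the next two statements, $\B(G)$ is an arbitrary unconditional completion.

\begin{Lemma}\label{corner}
Let $E=B\oplus E'\oplus(\ell^2\otimes B)$ be a direct sum of $G$-Hilbert
$B$-modules. The corner embedding $e:B\to\K(E)$ induces an isomorphism
$K_0(\B(G,B))\to K_0(\B(G,\K(E)))$.
\end{Lemma}

\begin{proof}
By Kasparov's stabilization theorem, $E'\oplus(\ell^2\otimes B)\cong
\ell^2\otimes B$ if the action of $G$ is forgotten. So we may identify $E$
with $\ell^2\otimes B$, the summand $B$ being the first coordinate. The action
of $g$ on $E$ is then $u_g\sigma_g$, where $\sigma$ is the coordinatewise
action and $(u_g)$ is a strictly continuous family of unitaries equal to the
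identity on the first coordinate.

The map $f\mapsto(g\mapsto f(g)u_g)$ carries convolution for the action
$u_g\sigma_g$ to convolution for $\sigma_g$. It preserves pointwise norms and
fixes the corner. We may therefore assume that $u_g=1$.

Now truncations of $f\in C_c(G,\K(E))$ to the first $n$ coordinates converge
to $f$ uniformly, with supports in a fixed compact set. By unconditionality
they converge in $\B(G,\K(E))$. This algebra is thus the closure of the
increasing union of the algebras $\B(G,M_n(B))\cong M_n(\B(G,B))$, and the
lemma follows from the continuity of $K_0$.
\end{proof}

\begin{Pro}\label{compare}
Let $\eta_A:K_0(\B(G,A))\to K_0(\F(A))$ be homomorphisms natural in $A$. For
every proper $G$-compact space $X$ and every $\alpha\in KK_G(C_0(X),B)$,
\[
\eta_B\circ J_\B(\alpha)=J_\F(\alpha)\circ\eta_{C_0(X)} .
\]
\end{Pro}

\begin{proof}
For any $A$ and any $\beta\in KK_G(A,B)$, put
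$\Phi(\beta)=\eta_B\circ J_\B(\beta)-J_\F(\beta)\circ\eta_A$. By \eqref{rules}
and the naturality of $\eta$,
\begin{equation}\label{defect}
\Phi(\theta^*\beta)=\Phi(\beta)\circ\theta_*,\qquad\Phi(1_B)=0,\qquad\Phi(0)=0 .
\end{equation}
By Lemma \ref{normal}, $\alpha=[\phi_+,\phi_-]$ on some module. Adding
summands on which $\phi_\pm$ vanish, we may assume that this module $E$ is as
in Lemma \ref{corner}. Put $L=\phi_-(C_0(X))$ and
\[
D=\{(T+k,\,T)\;:\;T\in L,\ k\in\K(E)\}\subset
\mathcal{L}(E)\oplus\mathcal{L}(E).
\]
This is a $G$-$C^*$-algebra, and its two coordinates form a
quasi-homomorphism. Let $\beta\in KK_G(D,B)$ be its class. The morphisms
\[
\phi=(\phi_+,\phi_-):C_0(X)\to D,\qquad i=(e,0):B\to D,\qquad
\delta=(\mathrm{id},\mathrm{id}):L\to D
\]
satisfy
\[
\phi^*\beta=\alpha,\qquad i^*\beta=1_B,\qquad\delta^*\beta=0 .
\]

As a Banach space, $D$ is the direct sum of the ideal $\K(E)\oplus0$ and the
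subalgebra $\delta(L)$. By unconditionality the two projections remain
bounded on $\B(G,D)$. Hence
\[
0\to\B(G,\K(E))\to\B(G,D)\to\B(G,L)\to0
\]
is exact and is split by $\delta$. Split exactness of $K_0$ and Lemma
\ref{corner} show that $K_0(\B(G,D))$ is the sum of the images of $i_*$ and
$\delta_*$. By \eqref{defect}, $\Phi(\beta)$ vanishes on both images. So
$\Phi(\beta)=0$, and $\Phi(\alpha)=\Phi(\beta)\circ\phi_*=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\B(G)$ as in hypothesis 1. Apply Proposition \ref{compare} to the
completion $\B^\rho(G)$, with $\F(A)=A\rG$ and $\eta_A=(\psi_A)_*$, and
evaluate at $[p]$. Since $\psi_{C_0(X)}(p)=p$, we get
$\mu^B_{\rho,r}=(\psi_B)_*\circ\mu^B_{\B^\rho}$ for every $B$. Taking $B=\CC$
and $B=C_0(\RR)$ gives
\[
\mu_{\rho,r}=(\psi_\CC)_*\circ\mu_{\B^\rho}
\]
in both degrees. The map $\mu_{\B^\rho}$ is bijective by hypothesis 2, and
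$(\psi_\CC)_*$ is bijective by Proposition \ref{weight} and Lemma
\ref{density}.
\end{proof}

\section{Tensoring with $\rho$ on $\Ktop(G)$}

This section is not needed for Theorem \ref{main}. It uses the Kasparov
product, which enters the definition of $\Upsilon_\rho$, and the fact that
Kasparov's descent preserves products \cite[Theorem 3.11]{Kas88}.

\subsection{Definitions and statement}

The morphism $\tau:A\rG\to M_m(C^*_r(G,A))$ induces a map
$\Lambda_\rho:K_*(A\rG)\to K_*(C^*_r(G,A))$, natural in $A$. On the other
side, the bundle $\mathcal{V}=X\times V$ with the diagonal action has the
invariant Hermitian metric
\[
\langle v,w\rangle_x=\int_G h(g^{-1}x)^2\,
\langle\rho(g)^{-1}v,\rho(g)^{-1}w\rangle\,dg .
\]
Its sections vanishing at infinity define a class
$[\mathcal{V}]\in KK_G(C_0(X),C_0(X))$, and $\Upsilon_\rho$ is induced by
$\alpha\mapsto[\mathcal{V}]\otimes_{C_0(X)}\alpha$. Theorem \ref{second}
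follows from the cases $B=\CC$ and $B=C_0(\RR)$ of the next statement.

\begin{Theo}\label{coeff}
For every $B$, one has
$\Lambda_\rho\circ\mu^B_{\rho,r}=\mu^B_r\circ\Upsilon_\rho$ on $\Ktop_0(G,B)$.
The same holds for maximal crossed products.
\end{Theo}

\subsection{Proof of Theorem \ref{coeff}}

Take $\B(G)=L^1(G)$, so that $\psi_A:\B^\rho(G,A)\to A\rG$ exists by the
triangle inequality. Write $J_r$ for $J_\F$ when $\F(A)=C^*_r(G,A)$. Apply
Proposition \ref{compare} to $\B^\rho(G)$, first with $\eta=\psi_*$ and then
with $\eta=\Lambda_\rho\circ\psi_*$. For $\alpha\in KK_G(C_0(X),B)$ this gives
\[
\Lambda_\rho\,\mu^B_{\rho,r}(\alpha)
=\Lambda_\rho\,\psi_*\,J_{\B^\rho}(\alpha)[p]
=J_r(\alpha)[p\rho],
\]
where $p\rho=\tau(p)$ is the idempotent $(g,x)\mapsto p(g,x)\rho(g)$. Since
$\mu^B_r(\Upsilon_\rho\alpha)=J_r(\alpha)J_r([\mathcal{V}])[p]$, it remains to
show that $J_r([\mathcal{V}])[p]=[p\rho]$.

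Write $\langle v,w\rangle_x=\langle W(x)v,W(x)w\rangle$ with $W$ continuous and
positive definite. Multiplication by $W$ identifies the module of sections of
$\mathcal{V}$ with $C_0(X)^m$, and the action of $G$ becomes
\[
(g\xi)(x)=u(g,x)\,\xi(g^{-1}x),\qquad u(g,x)=W(x)\rho(g)W(g^{-1}x)^{-1}.
\]
The descended module is therefore $C^*_r(G,C_0(X))^m$, on which $p$ acts by
the matrix $pu$. Thus $J_r([\mathcal{V}])[p]=[pu]$. Define elements of
$M_m(C_c(G,C_0(X)))$ by
\[
a(g,x)=p(g,x)\,W(x)\rho(g),\qquad b(g,x)=p(g,x)\,\rho(g)W(g^{-1}x)^{-1}.
\]
From $\int_G p(s,x)\,p(s^{-1}g,s^{-1}x)\,ds=p(g,x)$ we get $a*b=pu$ and
$b*a=p\rho$. Hence the idempotents $pu$ and $p\rho$ have the same class. The
proof for maximal crossed products is identical. \qed

\begin{thebibliography}{Mey00}

\bibitem[Bla98]{Bla98}
B.~Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., MSRI
Publications 5, Cambridge University Press, 1998.

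\bibitem[Bos90]{Bos90}
J.-B. Bost, \emph{Principe d'Oka, $K$-théorie et systèmes dynamiques non
commutatifs}, Invent. Math. \textbf{101} (1990), 261--333.

\bibitem[Cun83]{Cun83}
J.~Cuntz, \emph{Generalized homomorphisms between $C^*$-algebras and
$KK$-theory}, Dynamics and processes, Lecture Notes in Math. 1031, Springer,
1983, 31--45.

\bibitem[GA08]{GA08}
M.~P. Gomez Aparicio, \emph{Morphisme de Baum--Connes tordu par une
représentation non unitaire}, arXiv:0803.2472.

\bibitem[GA09]{GA09}
M.~P. Gomez Aparicio, \emph{Représentations non unitaires, morphisme de
Baum--Connes et complétions inconditionnelles}, J. Noncommut. Geom.
\textbf{3} (2009), 419--446. Our references are to arXiv:0804.4454.

\bibitem[Hig87]{Hig87}
N.~Higson, \emph{A characterization of $KK$-theory}, Pacific J. Math.
\textbf{126} (1987), 253--276.

\bibitem[Kas88]{Kas88}
G.~G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture},
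Invent. Math. \textbf{91} (1988), 147--201.

\bibitem[Laf02]{Laf02}
V.~Lafforgue, \emph{$K$-théorie bivariante pour les algèbres de Banach et
conjecture de Baum--Connes}, Invent. Math. \textbf{149} (2002), 1--95.

\bibitem[Mat06]{Mat06}
V.~Mathai, \emph{Heat kernels and the range of the trace on completions of
twisted group algebras}, arXiv:math/0606790.

\bibitem[Mey00]{Mey00}
R.~Meyer, \emph{Equivariant Kasparov theory and generalized homomorphisms},
$K$-Theory \textbf{21} (2000), 201--228.

\bibitem[Nic08]{Nic08}
B.~Nica, \emph{Relatively spectral morphisms and applications to $K$-theory},
J. Funct. Anal. \textbf{255} (2008), 3303--3328; arXiv:0805.4788.

\bibitem[Par14]{Par14}
W.~Paravicini, \emph{$kk$-theory for Banach algebras II: Equivariance and
Green--Julg type theorems}, arXiv:1408.2878.

\bibitem[Tho98]{Tho98}
K.~Thomsen, \emph{The universal property of equivariant $KK$-theory},
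J. Reine Angew. Math. \textbf{504} (1998), 55--71.

\bibitem[Val88]{Val88}
A.~Valette, \emph{Le rôle des fibrés de rang fini en théorie de Kasparov
équivariante}, Acad. Roy. Belg. Cl. Sci. Mém. Collect. 8\textsuperscript{o}
(2) \textbf{45} (1988), no.~6.

\end{thebibliography}

\end{document}
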